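\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{remark}
\newtheorem{Rmk}[Th]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RRR}{\mathbb{R}^3}
\newcommand{\eps}{\varepsilon}
\newcommand{\ek}{{\varepsilon_k}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\FzV}{\mathcal{F}_0^V}
\newcommand{\HM}{\mathcal{H}^M}
\newcommand{\Hz}{\mathcal{H}_0^M}
\newcommand{\XX}{BV(\RRR;\{0,\pm1\})}
\newcommand{\Ui}{\{u^i\}_{i=0}^\infty}
\newcommand{\ktends}{\xrightarrow[k\to\infty]{}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\title{A Short Proof of the Convergence of the TFDW Energy\\
to the Liquid Drop Model}
\author{Claude}
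\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Thomas-Fermi-Dirac-von Weizs\"acker (TFDW) energy and Gamow's liquid drop
energy describe charged matter with a diffuse and a sharp boundary,
respectively. Aguirre Salazar, Alama and Bronsard proved that the first
$\Gamma$-converges to the second in a sharp interface regime, with the mass
allowed to split into countably many receding pieces. We give a short,
self-contained proof of their theorem. Compactness comes from one Sobolev
inequality summed over unit cubes. The recovery sequence comes from an explicit
formula and Fubini's theorem. The same argument admits external potentials in
$L^2+L^\infty$ in place of $L^{5/2}+L^\infty$, and the exponent $2$ cannot be
lowered.
\end{abstract}

\section{Introduction}

In Thomas-Fermi-Dirac-von Weizs\"acker (TFDW) theory, the electrons of a
molecule are described by a density $u^2$ of total charge $M>0$, where
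$u\in H^1(\RRR)$ is real valued. Their energy in the potential $V$ of the nuclei
is
\[
 \int_{\RRR}\left(c_W|\nabla u|^2+c_{TF}|u|^{\frac{10}3}-c_D|u|^{\frac83}
 -Vu^2\right)dx+D(u^2,u^2),
\]
where
\[
 D(f,g):=\frac12\int_{\RRR}\int_{\RRR}\frac{f(x)g(y)}{|x-y|}\,dx\,dy
\]
(see \cite{Lieb}). In Gamow's liquid drop model the density is the indicator
function of a set of volume $M$, and the first three terms give way to a multiple
of its perimeter (see \cite{CMT}).

In both models the Coulomb repulsion can drive part of the mass to infinity, so
both are studied by concentration-compactness; see, e.g.,
\cite{Lions,FrankLieb,KMN,LuOtto}. Aguirre Salazar, Alama and Bronsard
\cite{AAB} turned this analogy into a $\Gamma$-convergence theorem. The purpose
of this paper is to give a simpler proof of it.

Following \cite{AAB}, take $c_W=\frac\eps2$, $c_{TF}=\frac1{2\eps}$,
$c_D=\frac1\eps$, and add the constant $\frac M{2\eps}$ to the energy. The result
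is
\[
 \E_\eps^V(u):=\PP_\eps(u)-\int_{\RRR}Vu^2\,dx+D(u^2,u^2),\qquad
 \PP_\eps(u):=\int_{\RRR}\left[\frac\eps2|\nabla u|^2+\frac{W(u)}{2\eps}\right]dx,
\]
where $W(t):=t^2(|t|^{2/3}-1)^2$ has wells at $0$ and $\pm1$. Since
$\int_0^1\sqrt W=\frac18$, the corresponding energy of $u\in\XX$ is
\[
 \E_0^V(u):=\frac18\int_{\RRR}|\nabla u|-\int_{\RRR}Vu^2\,dx+D(u^2,u^2).
\]
Our assumption on the potential, which may change sign, is
\begin{equation}\label{HypV}
 V\in L^2(\RRR)+L^\infty(\RRR)\quad\text{and}\quad
 V(x)\to0\ \text{ as }|x|\to\infty .
\end{equation}
This includes the potentials of \cite{AAB}, where $L^{5/2}$ stands in place of
$L^2$. Writing $\|\cdot\|_p$ for the norm of $L^p(\RRR)$, the admissible
functions and the limiting configurations are
\begin{gather*}
 \HM:=\left\{u\in H^1(\RRR):\ \|u\|_2^2=M\right\},\\
 \Hz:=\Big\{\Ui\subset\XX:\ \sum_{i=0}^\infty\int_{\RRR}|\nabla u^i|<\infty,\ \
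 \sum_{i=0}^\infty\|u^i\|_2^2=M\Big\}.
\end{gather*}
The component $u^0$ stays near the nuclei and the others recede. The limiting
energy on $\Hz$ is therefore
\[
 \FzV(\Ui):=\E_0^V(u^0)+\sum_{i=1}^\infty\E_0^0(u^i).
\]
Throughout, families of translations $\{x_k^i\}\subset\RRR$ are normalized by
$x_k^0=0$.

\begin{Th}\label{Th1}
Assume \eqref{HypV}, and let $M>0$ and $\ek\to0^+$.
\begin{enumerate}[(i)]
\item (Compactness and lower bound) Let $u_k\in\HM$ satisfy
$\sup_k\E_\ek^V(u_k)<\infty$. Along a subsequence, there are $\Ui\in\Hz$ and
translations $\{x_k^i\}$ such that
\begin{gather}
 u_k-\sum_{i=0}^\infty u^i(\cdot-x_k^i)\ktends0\quad\text{in }L^2(\RRR),
 \label{conv}\\
 |x_k^i-x_k^j|\ktends\infty\quad\text{for }0\le i<j,\label{far}\\
 \FzV(\Ui)\le\liminf_{k\to\infty}\E_\ek^V(u_k).\notag
\end{gather}
\item (Upper bound) For every $\Ui\in\Hz$ there are $u_k\in\HM$ and translations
$\{x_k^i\}$ satisfying \eqref{conv}, \eqref{far} and
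\[
 \limsup_{k\to\infty}\E_\ek^V(u_k)\le\FzV(\Ui).
\]
\end{enumerate}
In both parts the series in \eqref{conv} converges in $L^2(\RRR)$ for each $k$.
\end{Th}

For $V\in L^{5/2}+L^\infty$ this is the main theorem of \cite{AAB}. We have
corrected two evident misprints in the arXiv statement, which has $|x_k^i|\to0$
for $|x_k^i|\to\infty$, and $\Hz$ for $\HM$ in (ii).

The proof of (i) in \cite{AAB} truncates $u_k$ and then extracts one component at
a time, using $BV$ versions of the nonvanishing and splitting lemmas of Frank and
Lieb \cite{FrankLieb}. A further argument shows that this iteration exhausts the
mass. In Section~\ref{sec:lower} we instead rank the unit cubes of a lattice and
obtain all the components at once, without truncating or cutting $u_k$. Ranking
cubes and grouping those which stay at bounded distance is a known method for
sets of finite perimeter, and we take it from Candau-Tilh and Goldman \cite{CG};
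see also \cite{NPST,GNR,CT}. Summing a local Sobolev inequality goes back to
Lions \cite{Lions}, and the primitive of $\sqrt W$ to Modica and Mortola
\cite{MM}. What we add is the pointwise inequality \eqref{ptw}. It lets the
method act directly on $u_k$, and gives the a priori bound and the conservation
of mass in a single estimate. (For profile decompositions in related diffuse
problems, see \cite{MP}.)

The proof of (ii) in \cite{AAB} smooths the two phases by Sard's theorem and then
quotes Sternberg's construction \cite{Sternberg}, which uses the distance to a
smooth surface. In Section~\ref{sec:upper} we replace that distance by
$(|w|-t)/g$, where $w$ is a smooth approximation of the limit and
$g\approx|\nabla w|$, and we average over $t$. The averaging imitates the usual
choice of a good level set \cite[Theorem 3.42]{AFP}, but here it reduces to a
change of variables on the line. No regularity of level sets, coarea formula or
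tubular neighborhood is needed, and both signs are treated together. The
one-dimensional profile is of the type used by Modica \cite{Modica}. As in
\cite{AAB}, we let the number of components grow slowly and correct the mass by a
dilation.

The potential energy, the Coulomb energy and the infinite series in \eqref{conv}
are handled once for both parts, in Lemma~\ref{lem:local}. Apart from elementary
analysis we use only three textbook facts (see \cite[Chapter 3]{AFP}):
\begin{enumerate}[(F1)]
\item On a unit cube $Q$, $\|\phi\|_{L^{3/2}(Q)}\le C\|\phi\|_{W^{1,1}(Q)}$.
\item A bounded sequence in $W^{1,1}(\RRR)$ has a subsequence converging in
$L^1_{loc}$ and a.e.\ to a function in $BV(\RRR)$. The total variation in any
open set is lower semicontinuous along it.
\item Each $v\in BV(\RRR)$ is the $L^1$ limit of functions
$w_n\in C_c^\infty(\RRR)$ with $\int|\nabla w_n|\to\int|\nabla v|$.
\end{enumerate}

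\subsection*{On Minimizers}

The applications in \cite{AAB} concern generalized minimizers in the sense of
\cite{KMN}, long-range potentials, and atoms. A conjecture made there on the
largest mass an atom can bind is the subject of recent work of Deng, Hu and Luo
\cite{DHL}. We do not revisit those questions, and record only the direct
consequence of Theorem~\ref{Th1} for $e_\eps^V(M):=\inf_{\HM}\E_\eps^V$.

\begin{Cor}\label{cor:min}
Assume \eqref{HypV}. Then $\FzV$ attains its minimum on $\Hz$, and
$e_\eps^V(M)\to\min\FzV$ as $\eps\to0^+$. If $\ek\to0^+$ and $u_k\in\HM$
satisfies $\E_\ek^V(u_k)\le e_\ek^V(M)+o(1)$, then a subsequence converges to a
minimizer of $\FzV$ in the sense of \eqref{conv}--\eqref{far}.
\end{Cor}

Section~\ref{sec:min} proves this and shows that the exponent in \eqref{HypV} is
optimal.

\section{Compactness and Lower Bound}\label{sec:lower}

This section contains two lemmas and the proof of Theorem~\ref{Th1}~(i). The
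letter $C$ denotes constants independent of $k$ and $\eps$. We write $B_R$ for
$B_R(0)$, and $Q_z:=z+[0,1)^3$ for $z\in\mathbb Z^3$.

The function $\Phi(t):=\int_0^t\sqrt{W(\tau)}\,d\tau$ is an odd, increasing
homeomorphism of $\R$, with $\Phi(t)=t/8$ for $t\in\{0,\pm1\}$. It satisfies
\begin{equation}\label{ptw}
 |\Phi(t)|\le C\big(t^2+W(t)\big),\qquad
 t^2+t^4\le C\big(W(t)+|\Phi(t)|^{\frac32}\big)\qquad(t\in\R).
\end{equation}
Indeed, both right-hand sides are continuous and vanish only at $t=0$. Near $0$
we have $W\sim t^2$ and $|\Phi|\sim\frac12t^2$, while at infinity
$W\sim|t|^{10/3}$ and $|\Phi|\sim\frac38|t|^{8/3}$.

For $u\in H^1(\RRR)$ the energy $\PP_\eps(u)$ is finite, since
$H^1\subset L^2\cap L^{10/3}$. Moreover,
\begin{equation}\label{MM}
 \int_{\RRR}W(u)\,dx\le2\eps\,\PP_\eps(u),\qquad
 \int_{\RRR}|\nabla\Phi(u)|\,dx=\int_{\RRR}\sqrt{W(u)}\,|\nabla u|\,dx
 \le\PP_\eps(u).
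\end{equation}

The first lemma says that a few cubes carry nearly all the mass.

\begin{Lem}\label{lem:cubes}
Let $0<\eps\le1$, $u\in\HM$ and $A:=1+\PP_\eps(u)$. Then, with $C=C(M)$,
\[
 \|\Phi(u)\|_{W^{1,1}(\RRR)}\le CA,\qquad \|u\|_4^4\le CA^{\frac32},
\]
and there are $z^1,z^2,\ldots\in\mathbb Z^3$ such that, for every $J\ge1$,
\begin{equation}\label{tail}
 \int_{\RRR\setminus(Q_{z^1}\cup\dots\cup Q_{z^J})}u^2\,dx
 \le C\eps A+CA^{\frac32}J^{-\frac12}.
\end{equation}
\end{Lem}

\begin{proof}
The first bound follows from \eqref{ptw} and \eqref{MM}. It says that the numbers
$a_z:=\|\Phi(u)\|_{W^{1,1}(Q_z)}$ satisfy $\sum_za_z\le CA$. By \eqref{ptw} and
(F1),
\begin{equation}\label{cube}
 \int_{Q_z}(u^2+u^4)\,dx\le C\int_{Q_z}W(u)\,dx+Ca_z^{\frac32}.
\end{equation}
Summing over all $z$ gives the $L^4$ bound. Now choose $z^1,z^2,\dots$
successively, each maximizing $a_z$ among the points not yet chosen. For
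$z\notin\{z^1,\dots,z^J\}$ we have $a_z\le CA/J$, and hence
$a_z^{3/2}\le(CA/J)^{1/2}a_z$. Summing \eqref{cube} over these $z$ gives
\eqref{tail}.
\end{proof}

If $V$ satisfies \eqref{HypV} and $\delta>0$, then cutting $V$ at a large sphere
gives
\begin{equation}\label{split}
 V=V_1+V_2,\quad V_1\in L^2(\RRR),\quad\|V_2\|_\infty\le\delta,
 \qquad\int_{\RRR}|V|u^2\,dx\le\|V_1\|_2\|u\|_4^2+\delta\|u\|_2^2 .
\end{equation}
Note that the Coulomb kernel $1/|x|$ itself satisfies \eqref{HypV}.

Given translations satisfying \eqref{far}, an integer $N\ge0$ and $R>0$, we set
\[
 \Omega_k^{N,R}:=\bigcup_{i=0}^NB_R(x_k^i).
\]
This union is disjoint for large $k$. The next lemma reduces both halves of the
theorem to local convergence and a bound on $\PP_\eps$.

\begin{Lem}\label{lem:local}
Let $\{u_k\}\subset\HM$ be bounded in $L^4(\RRR)$, let $\Ui\in\Hz$, and let
$\{x_k^i\}$ satisfy \eqref{far}. Suppose that
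\begin{equation}\label{loc}
 u_k(\cdot+x_k^i)\ktends u^i\quad\text{in }L^2_{loc}(\RRR),\quad
 \text{for every }i\ge0.
\end{equation}
\begin{enumerate}[(a)]
\item We have
\[
 \E_\ek^V(u_k)-\PP_\ek(u_k)\ktends
 \FzV(\Ui)-\frac18\sum_{i=0}^\infty\int_{\RRR}|\nabla u^i|,
\]
and this limit is finite.
\item For each $i\ge1$ one can change $x_k^i$ at finitely many $k$ so that the
series in \eqref{conv} converges in $L^2(\RRR)$ and \eqref{conv} holds. Such a
change preserves \eqref{far}.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) The densities $\rho_k^i:=u_k(\cdot+x_k^i)^2$ converge to $\rho^i:=(u^i)^2$ in
$L^1_{loc}$. Being bounded in $L^2$, they also converge weakly in $L^2$. They
have mass $M$, so the decomposition \eqref{split}, with $\delta$ arbitrary, gives
\[
 \int_{\RRR}U\rho_k^i\,dx\ktends\int_{\RRR}U\rho^i\,dx
 \qquad\text{for every $U$ satisfying \eqref{HypV}.}
\]
The choice $U=V$, $i=0$ settles the potential energy.

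For the Coulomb energy, let $\psi_k:=\frac1{2|\cdot|}*u_k^2$ and
$\psi^i:=\frac1{2|\cdot|}*\rho^i$. The choice $U=\frac1{2|x-\cdot|}$ shows that
$\psi_k(x+x_k^i)\to\psi^i(x)$ for every $x$. By \eqref{split},
$0\le\psi_k\le C$ on $\RRR$, and so $0\le\psi^i\le C$ as well. Therefore
$\int_{B_R(x_k^i)}u_k^2\psi_k\to\int_{B_R}\rho^i\psi^i$. Splitting
$D(u_k^2,u_k^2)=\int u_k^2\psi_k$ between $\Omega_k^{N,R}$ and its complement, we
obtain
\[
 \limsup_{k\to\infty}\Big|D(u_k^2,u_k^2)-\sum_{i=0}^N\int_{B_R}\rho^i\psi^i\,dx\Big|
 \le C\Big(M-\sum_{i=0}^N\int_{B_R}\rho^i\,dx\Big).
\]
The right side vanishes as $N,R\to\infty$. Thus
$D(u_k^2,u_k^2)\to\sum_iD(\rho^i,\rho^i)\le CM$.

(b) Let $m^i:=\|u^i\|_2^2$. The convergence \eqref{loc} also holds weakly in
$L^2(\RRR)$, and the translates of a fixed $L^2$ function tend weakly to $0$ as
they recede. Expanding the square, we find for each $N$ that
\[
 \Big\|u_k-\sum_{i=0}^Nu^i(\cdot-x_k^i)\Big\|_2^2\ktends
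 M-2\sum_{i=0}^Nm^i+\sum_{i=0}^Nm^i=\sum_{i>N}m^i .
\]
Hence $u_k-\sum_{i=0}^{N_k}u^i(\cdot-x_k^i)\to0$ in $L^2$, provided
$N_k\to\infty$ slowly enough. For each $k$, choose the points $x_k^i$ with
$i>N_k$ anew, one after another, and so far out that
\[
 \big|\big\langle u^i(\cdot-x_k^i),u^j(\cdot-x_k^j)\big\rangle_{L^2}\big|
 \le2^{-i-j}\qquad\text{for all }j<i.
\]
Then, for $N_k\le N<N'$,
\[
 \Big\|\sum_{i=N+1}^{N'}u^i(\cdot-x_k^i)\Big\|_2^2\le\sum_{i>N}m^i+4^{-N}.
\]
So the series converges in $L^2$, and its part with $i>N_k$ tends to $0$ as
$k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th1} (i)]
We may assume $\ek\le1$.

\medskip\noindent{\bf Step 1:} {\it A priori bounds.}
By $D(u^2,u^2)\ge0$, \eqref{split} and Lemma~\ref{lem:cubes},
\begin{equation}\label{coercive}
 \E_\eps^V(u)\ge\PP_\eps(u)-C\big(1+\PP_\eps(u)\big)^{\frac34}
 \qquad(u\in\HM,\ 0<\eps\le1).
\end{equation}
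Hence $\PP_\ek(u_k)$ is bounded. By Lemma~\ref{lem:cubes} and \eqref{MM},
$\Phi(u_k)$ is bounded in $W^{1,1}(\RRR)$, $u_k$ is bounded in $L^4(\RRR)$, and
$\int W(u_k)\to0$.

\medskip\noindent{\bf Step 2:} {\it Choosing the translations.}
Let $z_k^1,z_k^2,\dots$ be the points which Lemma~\ref{lem:cubes} assigns to
$u_k$, and put $z_k^0:=0$. Along a diagonal subsequence, each of the sequences
$\{|z_k^j-z_k^l|\}_k$ either is bounded or tends to infinity. Retain the index
$l$ if $|z_k^l-z_k^j|\to\infty$ for all $j<l$, and call the retained sequences
$x_k^0=0,x_k^1,\dots$. They satisfy \eqref{far}. If there are only finitely many,
complete the list by any sequences for which \eqref{far} remains true.

By induction on $l$, every $\{z_k^l\}_k$ stays at bounded distance from a
retained sequence. Thus, given $J$, there are $N$ and $R$ such that
$\Omega_k^{N,R}$ contains $Q_{z_k^1},\dots,Q_{z_k^J}$ for all $k$. By
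\eqref{tail},
\begin{equation}\label{tight}
 \liminf_{k\to\infty}\int_{\Omega_k^{N,R}}u_k^2\,dx\ge M-CJ^{-\frac12}.
\end{equation}

\medskip\noindent{\bf Step 3:} {\it Passing to the limit.}
By (F2), along a further diagonal subsequence,
$\Phi(u_k)(\cdot+x_k^i)\to\phi^i\in BV(\RRR)$ in $L^1_{loc}$ and a.e., for every
$i$. Then $u_k(\cdot+x_k^i)\to u^i:=\Phi^{-1}(\phi^i)$ a.e., and the $L^4$ bound
upgrades this to \eqref{loc}. Fatou's lemma gives $W(u^i)=0$ a.e., so
$u^i=8\phi^i\in\XX$.

Fix $N$ and $R$. Since the balls in $\Omega_k^{N,R}$ are eventually disjoint,
\eqref{loc}, (F2) and \eqref{MM} give
\[
 \sum_{i=0}^N\int_{B_R}(u^i)^2\,dx=\lim_{k\to\infty}\int_{\Omega_k^{N,R}}u_k^2\,dx
 \le M,\qquad
 \frac18\sum_{i=0}^N\int_{B_R}|\nabla u^i|\le\liminf_{k\to\infty}\PP_\ek(u_k).
\]
Let $N,R\to\infty$, and use \eqref{tight} with $J$ arbitrary. We get
\[
 \sum_{i=0}^\infty\|u^i\|_2^2=M,\qquad
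 \frac18\sum_{i=0}^\infty\int_{\RRR}|\nabla u^i|
 \le\liminf_{k\to\infty}\PP_\ek(u_k)<\infty .
\]
In particular $\Ui\in\Hz$. Lemma~\ref{lem:local} now gives the lower bound and
\eqref{conv}.
\end{proof}

\section{Upper Bound}\label{sec:upper}

We turn to Theorem~\ref{Th1}~(ii), starting with a single component. By
Lemma~\ref{lem:local}, only $\PP_\eps$ has to be estimated.

\begin{Lem}\label{lem:rec}
Let $v\in\XX$ and $\delta>0$. For every sufficiently small $\eps>0$ there is a
compactly supported Lipschitz function $f:\RRR\to[-1,1]$ with
\[
 \|f-v\|_2\le\delta,\qquad\PP_\eps(f)\le\frac18\int_{\RRR}|\nabla v|+\delta .
\]
\end{Lem}

\begin{proof}
Fix $0<\eta<\frac14$. By (F3), choose $w\in C_c^\infty(\RRR)$ with
$\|w-v\|_1\le\eta^2$ and $\int|\nabla w|\le\int|\nabla v|+\eta$. Let
$K:=\supp w$ and $g:=(|\nabla w|^2+\sigma^2)^{1/2}$, with $\sigma>0$ so small
that
\[
 \int_Kg\,dx\le\int_{\RRR}|\nabla v|+2\eta .
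\]
Let $q:[0,\ell]\to[0,1]$ be the inverse of
$r\mapsto\int_0^r(\sqrt{W}+\eta)^{-1}d\tau$, so that $q'=\sqrt{W(q)}+\eta$ on
$(0,\ell)$. Extend $q$ by $0$ on the left and by $1$ on the right, and put $q'=0$
outside $(0,\ell)$. Then
\begin{equation}\label{profile}
 W(q)\le(q')^2,\qquad
 \int_\R(q')^2\,ds=\int_0^1\big(\sqrt{W}+\eta\big)\,d\tau=\frac18+\eta .
\end{equation}
The functions $g$ and $|\nabla g|/g$ are bounded. Take $\eps$ so small that both
are at most $\eta/(\eps\ell)$. For $\eta<t<1-2\eta$, define
\[
 f_t:=\sgn(w)\,q(s_t),\qquad s_t:=\frac{|w|-t}{\eps g}.
\]
This function vanishes where $|w|\le t$, so it is Lipschitz and supported in $K$.

We have $f_t=0$ where $|w|\le\eta$. Where $|w|\ge1-\eta$ we have
$s_t\ge\eta/(\eps g)\ge\ell$, and so $f_t=\sgn w$. Hence $f_t=v$ outside the set
$\{|w-v|>\eta\}$, whose measure is at most $\eta$. It follows that
$\|f_t-v\|_2^2\le4\eta$.

Outside the layer $\{0<s_t<\ell\}$ the function $f_t$ takes only the values
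$0,\pm1$, so $W(f_t)$ and $\nabla f_t$ vanish a.e.\ there. Inside the layer,
\[
 \eps|\nabla s_t|\le\frac{|\nabla w|}g+\eps s_t\frac{|\nabla g|}g\le1+\eta .
\]
Together with \eqref{profile}, this gives
\[
 \PP_\eps(f_t)\le(1+\eta)^2\int_K\frac1\eps\,q'(s_t(x))^2\,dx .
\]
For fixed $x$, the map $t\mapsto s_t(x)$ is affine with slope $-1/(\eps g(x))$.
By Fubini's theorem and \eqref{profile},
\[
 \int_\eta^{1-2\eta}\int_K\frac1\eps\,q'(s_t(x))^2\,dx\,dt
 \le\Big(\frac18+\eta\Big)\int_Kg\,dx .
\]
Consequently some $t\in(\eta,1-2\eta)$ satisfies
\[
 \PP_\eps(f_t)\le\frac{(1+\eta)^2}{1-3\eta}\Big(\frac18+\eta\Big)
 \Big(\int_{\RRR}|\nabla v|+2\eta\Big).
\]
If $\eta$ was chosen small enough in terms of $v$ and $\delta$, then $f=f_t$ has
the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th1} (ii)]
It suffices to define $u_k$ for large $k$. For each fixed $n$,
Lemma~\ref{lem:rec} applies to all of $u^0,\dots,u^n$, with $\delta=n^{-2}$, once
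$\eps$ is small. So if $n_k\to\infty$ slowly enough, there are compactly
supported Lipschitz functions $f_k^i:\RRR\to[-1,1]$ with
\[
 \|f_k^i-u^i\|_2\le n_k^{-2},\qquad
 \PP_\ek(f_k^i)\le\frac18\int_{\RRR}|\nabla u^i|+n_k^{-2},\qquad0\le i\le n_k .
\]
Then $M_k:=\sum_{i\le n_k}\|f_k^i\|_2^2\to M$, so
$\lambda_k:=(M/M_k)^{1/3}\to1$. Choose $L_k\ge k$ such that every
$f_k^i(\cdot/\lambda_k)$, $i\le n_k$, is supported in $B_{L_k}$, and set
\[
 x_k^i:=(3iL_k,0,0)\quad(i\ge0),\qquad
 u_k(x):=\sum_{i=0}^{n_k}f_k^i\Big(\frac{x-x_k^i}{\lambda_k}\Big).
\]
These translations satisfy \eqref{far}, and the summands have disjoint supports.
Thus $\|u_k\|_2^2=\lambda_k^3M_k=M$ and $|u_k|\le1$, so that $u_k\in\HM$ and
$\|u_k\|_4^4\le M$. On $B_{L_k}$ we have
$u_k(\cdot+x_k^i)=f_k^i(\cdot/\lambda_k)$ for $i\le n_k$. Since dilations are
strongly continuous on $L^2$, this yields \eqref{loc}. Finally,
\[
 \PP_\ek(u_k)\le\max\{\lambda_k,\lambda_k^3\}\sum_{i=0}^{n_k}\PP_\ek(f_k^i)
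 \le\frac18\sum_{i=0}^\infty\int_{\RRR}|\nabla u^i|+o(1).
\]
Lemma~\ref{lem:local} gives the upper bound and \eqref{conv}. Theorem~\ref{Th1}
is proved.
\end{proof}

\section{Minimizers}\label{sec:min}

\begin{proof}[Proof of Corollary~\ref{cor:min}]
Let $\ek\to0^+$. By \eqref{coercive}, $e_\ek^V(M)$ is finite for large $k$, so
sequences $u_k$ as in the statement exist. Part (ii) of Theorem~\ref{Th1} gives
$\limsup_k e_\ek^V(M)\le\inf\FzV<\infty$. Part (i) then provides a subsequence of
$u_k$ with a limit $\Ui\in\Hz$, along which
\[
 \inf\FzV\le\FzV(\Ui)\le\liminf_{k\to\infty}e_\ek^V(M)
 \le\limsup_{k\to\infty}e_\ek^V(M)\le\inf\FzV .
\]
Equality holds throughout. As $\ek$ was arbitrary, the corollary follows.
\end{proof}

\begin{Rmk}
The space $L^2$ in \eqref{HypV} cannot be replaced by $L^p$ with $1\le p<2$. Take
$V=|x|^{-s}$ with $\frac32<s<\min\{2,\frac3p\}$, so that $V\in L^p+L^\infty$. Let
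$b_\eps(x):=\eps^{-3/2}\chi(x/\eps^2)$, where $0\not\equiv\chi\in C_c^\infty(B_1)$.
By scaling and $W(t)\le t^2+|t|^{10/3}$,
\[
 \PP_\eps(b_\eps)+\|b_\eps\|_4\le C,\qquad\|b_\eps\|_2^2\le C\eps^3,\qquad
 \int_{\RRR}Vb_\eps^2\,dx=c\,\eps^{3-2s}\to\infty .
\]
Supply the missing mass by a function from Lemma~\ref{lem:rec}, with $v$ the
indicator of a ball of volume $M$, dilated slightly and translated away from
$B_1$. The sum belongs to $\HM$. Its energy $\PP_\eps$ is bounded, and so is its
Coulomb energy, by \eqref{split}. Hence $e_\eps^V(M)\to-\infty$. But
$\FzV\ge-\int_{B_1}V\,dx-M$, so Theorem~\ref{Th1}~(i) fails for this potential.
\end{Rmk}

\end{document}
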